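# A direct-sum criterion for the Hiraoka–Yahiro crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiraoka and Yahiro constructed a Kashiwara crystal on the irreducible components of the varieties of multiparameter persistence modules, and computed it for the line and the commutative square. We show that their operators join a component $\Lambda$ to a component $\Gamma$ exactly when $\Lambda\oplus S_i\subseteq\Gamma$ and $\varepsilon_i(\Gamma)=\varepsilon_i(\Lambda)+1$. The proof uses only matrices and basic properties of irreducible sets. The crystal axioms follow at once, and the explicit formulas become comparisons of ranks.

## 1. Introduction

### Known results

Kashiwara and Saito [KS] realized the crystal $B(\infty)$ on the irreducible components of Lusztig's nilpotent varieties. Hiraoka and Yahiro [HY] adapted the construction to commutative grids, whose representations are multiparameter persistence modules. Their Main Theorem has three parts:

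1. The irreducible components of the representation varieties of any commutative grid form a crystal, under operators $\tilde e_i,\tilde f_i$ defined by generic submodules and generic extensions [HY, Theorem 3.13].
2. For one parameter, these operators and their $*$-versions have explicit formulas [HY, Theorem 4.1].
3. For the $2\times2$ grid, the operators have explicit formulas [HY, Theorem 5.6].

The only proof I know of is theirs. It builds a variety of short exact sequences and describes its two projections through vector bundles and principal bundles. It then shows that both projections are smooth with connected fibres over suitable open sets, and uses the openness of smooth morphisms [HY, 3.6–3.12]. The explicit formulas require a further analysis of exact sequences, vertex by vertex.

### What is new

We deduce all three parts, for the same operators, from one criterion. Here $S_i$ is the one-dimensional representation at the vertex $i$, and $\mathbf 1_i$ is its dimension vector.

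**Theorem 1.** *Let $\Lambda$ and $\Gamma$ be irreducible components with dimension vectors $\nu$ and $\nu+\mathbf 1_i$. The following are equivalent:*

- (a) $\tilde f_i\Lambda=\Gamma$;
- (b) $N\oplus S_i\in\Gamma$ *for all* $N\in\Lambda$, *and* $\varepsilon_i(\Gamma)=\varepsilon_i(\Lambda)+1$;
- (c) $\tilde e_i\Gamma=\Lambda$.

Condition (b) involves only the split extension. Consequently no extensions or submodules have to be computed in parts 2 and 3. The proof of Theorem 1 needs no smoothness, local trivializations or open-mapping theorem. Its one geometric lemma follows from the formula for a projection onto the kernel of a matrix.

The argument works for every finite quiver with relations and without loops. It also shows that one condition must be added to the printed formulas for $\tilde f_2,\tilde f_3$ in part 3; see the remark in Section 5.

Several ingredients are standard. Writing extensions as block matrices to prove irreducibility is familiar from [CBS, AL, Kl], and Lemma 2 is a well-known fact, usually proved with vector bundles. Split sequences are used to find particular edges in the proof of [HY, Theorem 5.6]. The density argument in (c)⇒(a) is a shorter form of the one in [HY, Lemma 3.12]. No result of these papers is assumed.

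## 2. Definitions

### Conventions

Fix a field $\Bbbk$ and an infinite field $K\supseteq\Bbbk$. Matrices have entries in $K$. Polynomials, including those defining the Zariski topology, have coefficients in $\Bbbk$. The choice $K=\overline\Bbbk$ gives the usual irreducible components of varieties over an arbitrary field $\Bbbk$. If $\Bbbk$ is infinite, one may also take $K=\Bbbk$.

We use the following basic facts.

- Closures and continuous images of irreducible sets are irreducible.
- A nonempty open subset of an irreducible set is dense and irreducible.
- The product of an irreducible set with an affine space is irreducible, since a polynomial ring over a domain is a domain. Hence so is its product with $\mathrm{GL}_n$.
- The condition $\operatorname{rk}\le r$ on a matrix is closed.

### The components

Let $Q$ be a finite quiver without loops, with vertex set $I$. Fix finitely many relations, that is, $\Bbbk$-linear combinations of parallel paths of positive length. The *commutative grid* has vertex set $[1,m_1]\times\dots\times[1,m_d]$, an arrow for each increase of one coordinate by $1$, and relations saying that all unit squares commute.

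For $\nu\in\mathbb N^I$, let $X(\nu)$ be the set of tuples $M=(M_\tau)$ that satisfy the relations, with one $\nu_k\times\nu_j$ matrix for each arrow $\tau:j\to k$. Let $B$ be the disjoint union, over all $\nu$, of the sets of irreducible components of $X(\nu)$. For the grid these are the $E_C(\nu)$ and $B_C$ of [HY].

Let $\alpha_i,h_i$ be the simple roots and coroots of the symmetric Cartan matrix of $Q$, so that $\langle h_i,\alpha_i\rangle=2$. Write $M_{\to i}$ for the matrices of the arrows ending at $i$, placed side by side. For $M\in X(\nu)$ and a component $\Lambda\subseteq X(\nu)$, put
$$
\varepsilon_i(M)=\nu_i-\operatorname{rk}M_{\to i},\qquad
\varepsilon_i(\Lambda)=\min_{M\in\Lambda}\varepsilon_i(M),
$$
$$
\operatorname{wt}\Lambda=-\sum_j\nu_j\alpha_j,\qquad
\varphi_i(\Lambda)=\varepsilon_i(\Lambda)+\langle h_i,\operatorname{wt}\Lambda\rangle .
$$

### Adjoining a vector

Fix $i$ and $\nu$, and put $\nu'=\nu+\mathbf 1_i$. The group $G=\prod_j\mathrm{GL}_{\nu'_j}$ acts on $X(\nu')$ by change of basis.

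Take $N\in X(\nu)$ and a family $v=(v_\tau)$ with $v_\tau\in K^{\nu_j}$ for each arrow $\tau:i\to j$. Form $N[v]$ by adjoining a last basis vector at $i$, which each such $\tau$ sends to $v_\tau$. Thus each matrix leaving $i$ gains the column $v_\tau$, and each matrix entering $i$ gains a zero row. In particular $N[0]=N\oplus S_i$.

The relations hold on the subrepresentation $N$, so they need only be tested on the new vector. A path consisting of $\tau$ followed by a path $\mu$ sends that vector to $N_\mu v_\tau$. Therefore
$$
N[v]\in X(\nu')\iff F(N)v=0, \tag{1}
$$
where $F(N)$ is a matrix with entries polynomial in $N$. For the grid, $F(N)v$ has one block $N_{j\to k}v_{i\to j}-N_{j'\to k}v_{i\to j'}$ for each unit square starting at $i$. So $F$ is the map $F_i$ of [HY, Definition 3.4].

A point $M\in X(\nu')$ has the form $N[v]$ exactly when the last row of $M_{\to i}$ is zero. In that case $N$ is obtained by deleting entries of $M$, and it satisfies the relations because it is a subrepresentation.

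For $N\in X(\nu)$ and $M\in X(\nu')$, write $N\hookrightarrow M$ if there is an injective homomorphism $N\to M$. Equivalently, there is an exact sequence $0\to N\to M\to S_i\to0$. A change of basis turns any injection into the standard inclusion, so
$$
N\hookrightarrow M\iff gM=N[v]\ \text{ for some $g\in G$ and some $v$}. \tag{2}
$$
Adding a zero row does not change a rank. Hence
$$
N\hookrightarrow M\ \Longrightarrow\ \varepsilon_i(M)=\varepsilon_i(N)+1. \tag{3}
$$

### The operators

For any component $\Lambda$, let $\Lambda^1$ be the subset where $\operatorname{rk}F$ is maximal, and $\Lambda^2$ the subset where $\varepsilon_i$ is minimal. Both are open and dense in $\Lambda$. For components $\Lambda\subseteq X(\nu)$ and $\Gamma\subseteq X(\nu')$, put
$$
\operatorname{Up}\Lambda=\{M\in X(\nu'): N\hookrightarrow M\text{ for some }N\in\Lambda^1\},
$$
$$
\operatorname{Down}\Gamma=\{N\in X(\nu): N\hookrightarrow M\text{ for some }M\in\Gamma^2\}.
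$$

Set $\tilde f_i\Lambda=\overline{\operatorname{Up}\Lambda}$ if this closure is a component of $X(\nu')$. Set $\tilde e_i\Gamma=\overline{\operatorname{Down}\Gamma}$ if $\varepsilon_i(\Gamma)>0$ and this closure is a component of $X(\nu)$. In all other cases the operators take the value $0$.

This is [HY, Definition 3.11], where the two sets are written $\varpi_2\varpi_1^{-1}(\Lambda^1)$ and $\varpi_1\varpi_2^{-1}(\Gamma^2)$.

## 3. The criterion and the crystal axioms

**Lemma 2.** *Let $L(x)$ be a $p\times q$ polynomial matrix of constant rank $r$ on an irreducible set $A$. Then $Z=\{(x,v)\in A\times K^q:L(x)v=0\}$ is irreducible.*

*Proof.* Consider the tuples $(x,U,V,w)$, where $x\in A$, $w\in K^q$, the matrices $U,V$ have sizes $q\times r$ and $r\times p$, and $VL(x)U$ is invertible. Every $x\in A$ occurs in such a tuple. The tuples form a nonempty open subset of the product of $A$ with an affine space, hence an irreducible set.

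Write $L=L(x)$ and $P=1-U(VLU)^{-1}VL$. Since $VL$ has rank $r$, we have $\ker VL=\ker L$. Also $VLP=0$, and $P$ is the identity on $\ker L$. Thus $P$ has image $\ker L$, and $Z$ is the image of the continuous map $(x,U,V,w)\mapsto(x,Pw)$. ∎

**Proof of Theorem 1.** We first apply the lemma to the two sets defining the operators.

By (1) and (2), $\operatorname{Up}\Lambda$ is the image of
$$\{(N,v):N\in\Lambda^1,\ F(N)v=0\}\times G$$
under $(N,v,g)\mapsto gN[v]$. So $\operatorname{Up}\Lambda$ is irreducible.

Suppose $\varepsilon_i(\Gamma)>0$, as holds under both (b) and (c). Let $\ell(g)$ be the last row of $g_i$, and put
$$
T=\{(M,g)\in\Gamma^2\times G:\ \ell(g)M_{\to i}=0\}.
$$
The projection $T\to\Gamma^2$ is onto, because the rows of $M_{\to i}$ are dependent and any nonzero row is the last row of an invertible matrix. The equation defining $T$ is linear in $g$ and has constant rank on $\Gamma^2$, and invertibility of $g$ is an open condition. So $T$ is irreducible by Lemma 2.

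That equation says exactly that $gM=N[v]$ for some $N$ and $v$. Define a continuous map $\pi:T\to X(\nu)$ by $\pi(M,g)=N$. By (2), $\pi(T)=\operatorname{Down}\Gamma$. So $\operatorname{Down}\Gamma$ is irreducible too.

(a)⇒(b). For $N\in\Lambda^1$ we have $N\oplus S_i\in\operatorname{Up}\Lambda\subseteq\Gamma$. By density, $N\oplus S_i\in\Gamma$ for all $N\in\Lambda$. In particular $\varepsilon_i(\Gamma)\le\varepsilon_i(\Lambda)+1$. By (3), the closed condition $\varepsilon_i(M)\ge\varepsilon_i(\Lambda)+1$ holds on $\operatorname{Up}\Lambda$, hence on its closure $\Gamma$. This gives equality.

(b)⇒(c). If $N\in\Lambda^2$, then (b) gives $N\oplus S_i\in\Gamma^2$, so $N\in\operatorname{Down}\Gamma$. Thus the irreducible set $\overline{\operatorname{Down}\Gamma}$ contains the component $\Lambda$, and so equals it.

(c)⇒(a). The set $\pi(T)$ is dense in $\Lambda$. Hence $\pi^{-1}(\Lambda^1)$ is a nonempty open subset of $T$, and so is dense in $T$. Its projection to $\Gamma^2$ is therefore dense in $\Gamma$, and this projection lies in $\operatorname{Up}\Lambda$. Thus the irreducible set $\overline{\operatorname{Up}\Lambda}$ contains the component $\Gamma$, and so equals it. ∎

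**Corollary 3** ([HY, Theorem 3.13] for grids). *The tuple $(B,\operatorname{wt},\varepsilon_i,\varphi_i,\tilde e_i,\tilde f_i)$ is a Kashiwara crystal for the root system of $Q$.*

*Proof.* For integer-valued $\varepsilon_i$ and $\varphi_i$, the crystal axioms are:

- $\varphi_i=\varepsilon_i+\langle h_i,\operatorname{wt}\rangle$;
- for $\Lambda,\Gamma\in B$, we have $\tilde f_i\Lambda=\Gamma$ if and only if $\tilde e_i\Gamma=\Lambda$;
- in that case, passing from $\Lambda$ to $\Gamma$ changes $\operatorname{wt},\varepsilon_i,\varphi_i$ by $-\alpha_i,+1,-1$ respectively.

The first axiom and the change in weight hold by definition. The second axiom and the change in $\varepsilon_i$ are Theorem 1. The change in $\varphi_i$ is then $1-\langle h_i,\alpha_i\rangle=-1$. ∎

Every operator is nontrivial. Indeed, $X(c\mathbf 1_i)$ is a point with $\varepsilon_i=c$, so (b) gives $\tilde f_iX(c\mathbf 1_i)=X((c+1)\mathbf 1_i)$ for all $c\ge0$.

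The $*$-operators of [HY, Definitions 3.14, 3.15 and 3.17] are defined in the same way with three changes. They use quotients in place of subrepresentations, the common kernel of the outgoing maps in place of the cokernel of the incoming maps, and transposed matrices along reversed arrows in $F$. Transposing all matrices therefore identifies them with the ordinary operators of the opposite quiver with the opposite relations. Theorem 1 and Corollary 3 apply to that quiver as well.

For the computations, let $\rho_i(\Lambda)=\nu_i-\varepsilon_i(\Lambda)$ be the maximal rank of $M_{\to i}$ on $\Lambda$. The numerical condition in (b) then reads
$$\rho_i(\Gamma)=\rho_i(\Lambda).$$

## 4. The line

For the quiver $1\to2\to\dots\to n$, each $X(\nu)$ is an affine space and so is its own unique component. Put $\nu_0=\nu_{n+1}=0$.

**Corollary 4** ([HY, Theorem 4.1]). *We have*
$$
\begin{aligned}
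\tilde f_iX(\nu)&=X(\nu+\mathbf 1_i)\ \text{ if }\nu_{i-1}\le\nu_i,&\qquad
\tilde e_iX(\nu)&=X(\nu-\mathbf 1_i)\ \text{ if }\nu_{i-1}<\nu_i,\\
\tilde f_i^*X(\nu)&=X(\nu+\mathbf 1_i)\ \text{ if }\nu_{i+1}\le\nu_i,&
\tilde e_i^*X(\nu)&=X(\nu-\mathbf 1_i)\ \text{ if }\nu_{i+1}<\nu_i.
\end{aligned}
$$
*All other values are $0$.*

*Proof.* The inclusion in (b) is automatic. The numerical condition is $\min(\nu_{i-1},\nu_i+1)=\min(\nu_{i-1},\nu_i)$, that is, $\nu_{i-1}\le\nu_i$. This gives the first row. The opposite quiver gives the second. ∎

## 5. The square

The $2\times2$ grid has arrows $1\to2\to4$ and $1\to3\to4$. Put $p=\nu_1+\nu_4$ and $n=\nu_2+\nu_3$. A point of $X(\nu)$ is a pair
$$
a=\begin{pmatrix}M_{1\to2}\\ M_{1\to3}\end{pmatrix}:K^{\nu_1}\to K^n,\qquad
b=\begin{pmatrix}M_{2\to4}&-M_{3\to4}\end{pmatrix}:K^n\to K^{\nu_4}
$$
with $ba=0$. Let $(\nu;r,s)$ be the closed subset where $\operatorname{rk}a\le r$ and $\operatorname{rk}b\le s$. Call $(r,s)$ *admissible* for $\nu$ if
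$$
0\le r\le\nu_1,\qquad 0\le s\le\nu_4,\qquad r+s=\min(p,n).
$$

The next lemma is classical; [HY, Remark 5.4] credits Hesselink and Musili–Seshadri. We include a proof in the spirit of [Ke].

**Lemma 5.** *The components of $X(\nu)$ are the sets $(\nu;r,s)$ with $(r,s)$ admissible. Each contains a point with ranks exactly $(r,s)$, and satisfies*
$$
\rho_1=0,\qquad \rho_2=\min(r,\nu_2),\qquad \rho_3=\min(r,\nu_3),\qquad \rho_4=s.
$$

*Proof.* Let $(r,s)$ be admissible. Let $W$ be the vector space of pairs in which $a$ vanishes outside its first $r$ rows and $b$ vanishes outside its last $s$ columns. Since $r+s\le n$, we have $W\subseteq(\nu;r,s)$.

Conversely, take a point of $(\nu;r,s)$. Extend a basis of $\operatorname{im}a$ to a basis of $\ker b$, and then to a basis of $K^n$. In this basis the point lies in $W$. Thus $(\nu;r,s)$ is the image of $\mathrm{GL}_n\times W$ under $(g,a,b)\mapsto(ga,bg^{-1})$, and is irreducible.

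The space $W$ contains a point with ranks $(r,s)$. All admissible pairs have the same sum, so none of these sets contains another. They cover $X(\nu)$, because the ranks of any point have sum at most $\min(p,n)$ and can be increased to an admissible pair. Hence they are the components.

The values of $\rho_1$ and $\rho_4$ are now immediate. For $i=2,3$ we have $\operatorname{rk}M_{1\to i}\le\min(r,\nu_i)$, and this bound is attained with the other three maps zero. ∎

**Theorem 6.** *Let $\Lambda=(\nu;r,s)$ and $\Gamma=(\nu+\mathbf 1_i;r',s')$, with both pairs admissible. Then $\tilde f_i\Lambda=\Gamma$, equivalently $\tilde e_i\Gamma=\Lambda$, if and only if*
$$
s'=s\quad\text{for }i=1,4,\qquad\qquad r'=r\le\nu_i\quad\text{for }i=2,3.
$$

*Proof.* Adding the summand $S_i$ changes neither $\operatorname{rk}a$ nor $\operatorname{rk}b$. So condition (b) says
$$
r\le r',\qquad s\le s',\qquad \rho_i(\Gamma)=\rho_i(\Lambda). \tag{4}
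$$
Admissibility gives $r'+s'\ge r+s$. Hence either of the equalities $r'=r$ and $s'=s$ implies both inequalities in (4). With the values of $\rho_i$ in Lemma 5, the stated conditions therefore imply (4).

Conversely, assume (4).

- For $i=4$, the equality in (4) is $s'=s$.
- For $i=2,3$, it is $\min(r',\nu_i+1)=\min(r,\nu_i)$. This forces $r'=\min(r,\nu_i)$. Since $r\le r'$, we get $r'=r\le\nu_i$.
- For $i=1$, suppose $s<s'$. Then $s<\nu_4$, so $r+s<p$, and thus $r+s=n$. This contradicts $r+s<r'+s'\le n$. ∎

So each operator keeps one of the two ranks, and the other rank absorbs the change in $\min(p,n)$. The value is $0$ if the new pair is inadmissible or the inequality in Theorem 6 fails.

The table lists the resulting rank pairs of $\tilde e_i(\nu;r,s)$ and $\tilde f_i(\nu;r,s)$, whose dimension vectors are $\nu-\mathbf 1_i$ and $\nu+\mathbf 1_i$. All unlisted cases give $0$. To check admissibility, note that $p\le n$ forces $(r,s)=(\nu_1,\nu_4)$, while $p\ge n$ forces $s=n-r$.

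| Operator | New rank pair | Condition |
|---|---|---|
| $\tilde e_1$ | $(r-1,s)$ | $p\le n$ and $\nu_1>0$ |
| $\tilde e_1$ | $(r,s)$ | $p>n$ and $r<\nu_1$ |
| $\tilde e_i$, $i=2,3$ | $(r,s)$ | $r<\nu_i$ and $p<n$ |
| $\tilde e_i$, $i=2,3$ | $(r,s-1)$ | $r<\nu_i$ and $p\ge n$ |
| $\tilde e_4$ | $(r,s)$ | $s<\nu_4$ |
| $\tilde f_1$ | $(r+1,s)$ | $p<n$ |
| $\tilde f_1$ | $(r,s)$ | $p\ge n$ |
| $\tilde f_i$, $i=2,3$ | $(r,s)$ | $r\le\nu_i$ and $p\le n$ |
| $\tilde f_i$, $i=2,3$ | $(r,s+1)$ | $r\le\nu_i$, $p>n$ and $s<\nu_4$ |
| $\tilde f_4$ | $(r,s)$ | $p\ge n$ |

These are the formulas of [HY, Theorem 5.6], with any symbol there that does not name a component read as $0$. Together with Corollaries 3 and 4, this proves all three parts of their Main Theorem.

**Remark.** Two conditions in the table are not printed in [HY]. The condition $\nu_1>0$ for $\tilde e_1$ is implicit there. The condition $s<\nu_4$ for $\tilde f_2,\tilde f_3$ cannot be omitted. For $\Lambda=(1,0,0,0;0,0)=\{S_1\}$, the printed formula gives $\tilde f_2\Lambda=(1,1,0,0;0,1)$. This set is the origin of the affine line $X(1,1,0,0)$, which is not a component. By the definition in [HY], the correct value is $0$, as in the table.
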